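# The non-uniform electron gas without averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Csirik and Laestadius proved that the energy per volume of an electron gas with prescribed periodic density has a thermodynamic limit, provided it is first averaged over all translations and rotations of the density. We remove the averaging. Our theorem covers classical and quantum gases, all Riesz interactions $|x|^{-s}$ with $0<s<d$, and periodic, almost periodic and stationary ergodic densities. For periodic Coulomb gases in regular domains of size $L$, the error per volume is $O(L^{-1}\log L)$, which is optimal up to the logarithm. We also prove the semiclassical limit that they left open, and the scale-invariant local density approximation conjectured by Lewin, Lieb and Seiringer.

## 1. Introduction

### 1.1 Setting

Fix $d\ge1$, $0<s<d$ and $\hbar\ge0$. Put $w(t)=t^{-s}$, $p=1+s/d$ and $\alpha=\min(s,1)$.

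For $\hbar>0$, a *state* $\Gamma$ is a density matrix on the fermionic Fock space over $L^2(\mathbb R^d)$ that commutes with the particle number. For $\hbar=0$ it is a probability on finite point configurations, and all terms containing $\hbar^2$ are omitted. The mean particle number is always finite. We write $\gamma_\Gamma$, $\rho_\Gamma$ and $\rho^{(2)}_\Gamma$ for the one-body density matrix, the density and the density of ordered pairs. Set
$$T(\Gamma)=\operatorname{Tr}(-\nabla^2\gamma_\Gamma),\qquad I_V(\Gamma)=\frac12\iint V(|x-y|)\,\big(\rho^{(2)}_\Gamma-\rho_\Gamma\otimes\rho_\Gamma\big),$$
and let $I=I_w$, $\mathcal E=\hbar^2T+I$ and $D(\rho)=\frac12\iint w(|x-y|)\rho(x)\rho(y)$. The indirect energy is
$$E(\rho)=E^\hbar(\rho)=\inf\{\mathcal E(\Gamma):\rho_\Gamma=\rho\}.$$
Errors are measured by the pointwise quantity
$$W(\rho)=\rho+\rho^{p}+\hbar^2\big(\rho+\rho^{1+2/d}+|\nabla\sqrt\rho|^2\big).$$
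Constants $c,C>0$ depend only on $d$ and $s$ unless indicated. We write $\mathcal M$ for the Hardy–Littlewood maximal operator and $\operatorname{av}_B$ for the average over $B$.

### 1.2 Previous results

For constant densities, Lewin, Lieb and Seiringer [LLS1, LLS2] constructed the thermodynamic limit $e_{\rm UEG}$. In the quantum case they treat $(d,s)=(3,1)$, where Csirik [C1] has identified the limit with the jellium energy.

Csirik and Laestadius [CL, Theorems 3.1 and 3.3] treat periodic densities $\zeta$, with the energy **averaged over all translations and rotations of $\zeta$**. Their quantum theorem also requires $(d,s)=(3,1)$. They obtain rates only for the averaged Coulomb energy of a tetrahedron of size $L$. There the error per volume is $O(L^{-1})$ classically, and lies between $-CL^{-2/5}$ and $CL^{-1}$ in the quantum case. They prove the lower bound in the semiclassical limit, and leave open the upper bound and the extension to almost periodic densities.

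For $(d,s)=(3,1)$, the local density approximation of [LLS2] bounds $|E(\rho)-\int e_{\rm UEG}(\rho)|$ by
$$\varepsilon\int(\rho+\rho^2)+\frac{C(1+\varepsilon)}\varepsilon\int|\nabla\sqrt\rho|^2+\frac{C}{\varepsilon^{4q-1}}\int|\nabla\rho^\theta|^q,$$
where $q>3$ and $2\le q\theta\le1+q/2$. It was adapted to periodic densities in [CL, Theorem 3.4]. Csirik [C2] lowered the exponent $4q-1$ to $\max\{2q,(1+3\theta)q\}-1$, still with $q>3$. In [LLS2, §2.3] it is conjectured that $\rho+\rho^2$ can be replaced by $\rho^{4/3}+\rho^{5/3}$, and it is suggested that the only gradient terms needed are $|\nabla\sqrt\rho|^2$ and $|\nabla\rho^{1/3}|^2$.

### 1.3 New results

Let $X=L^{2p}\cap H^1$, or $X=L^{2p}$ if $\hbar=0$. We consider three classes of densities $\zeta\ge0$ on $\mathbb R^d$.

* **(P)** $\zeta$ is periodic and $W(\zeta)\in L^1_{\rm loc}$. In the cases treated in [CL], this is their hypothesis.
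* **(AP)** $\zeta$ is almost periodic: the translates of $\sqrt\zeta$ are relatively compact in the norm $\sup_x\|\cdot\|_{X(B(x,1))}$. This class contains (P).
* **(E)** $\zeta$ is a stationary ergodic random field and $W(\zeta)$ has finite expectation.

We write $\langle\cdot\rangle$ for the mean value, or for the expectation in case (E).

Let $\partial_r\Omega=\{x:\operatorname{dist}(x,\partial\Omega)\le r\}$. A *sample* of $\zeta$ is a triple $(\Omega,b,\rho)$ in which $\Omega$ is a bounded Borel set of positive measure, $b\ge0$, $\int W(\rho)<\infty$, and
$$0\le\rho\le\zeta,\qquad \rho=\zeta 1_\Omega\ \text{ outside }\partial_b\Omega .$$
Its boundary kinetic energy is $\kappa=\hbar^2\int_{\partial_b\Omega}|\nabla\sqrt\rho|^2$.

**Theorem 1.** *In each case there is a deterministic number $e(\zeta)=e^\hbar(\zeta)$ such that sequences of samples satisfy*
$$\tfrac12\kappa_N-o(|\Omega_N|)\le E(\rho_N)-e(\zeta)|\Omega_N|\le C\kappa_N+o(|\Omega_N|)\tag{1}$$
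*under the following conditions.*

*(i) In cases (P) and (AP), (1) holds whenever $|\partial_{b_N+1}\Omega_N|=o(|\Omega_N|)$.*

*(ii) In case (E), almost surely, (1) holds for all sequences such that $L_N=|\Omega_N|^{1/d}\to\infty$, $b_N=o(L_N)$, the sets $\Omega_N/L_N$ are uniformly bounded, and $\lim_{t\to0}\limsup_N|\partial_{tL_N}\Omega_N|/|\Omega_N|=0$.*

*(iii) In case (P), suppose that $L\ge2$, $b\le L$, $|\Omega|\le AL^d$ and $|\partial_r\Omega|\le ArL^{d-1}$ for $1\le r\le L$. Then both remainders in (1) are at most*
$$C_{\zeta,A,\hbar}\,L^{d-1}(b+\log L)\quad(s\ge1),\qquad C_{\zeta,A,\hbar}\,(bL^{d-1}+L^{d-s})\quad(s<1).$$

Thus $E(\rho_N)/|\Omega_N|\to e(\zeta)$ **if and only if** $\kappa_N=o(|\Omega_N|)$.

The hypothesis in (i) is invariant under isometries of each $\Omega_N$, so (1) is uniform in the position and orientation of $\zeta$. Averaging therefore recovers both limit theorems of [CL], and $e(\zeta)$ is their $e_{\rm NUEG}(\zeta)$. Indeed, for their mollified cutoff of width $\delta_N$, the average of $\kappa_N$ is $O((1+\delta_N^{-2})|\partial_{\delta_N}\Omega_N|)=o(|\Omega_N|)$. For their infimum over transition layers, use the lower bound for all competitors and the upper bound for one mollified cutoff.

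The power $L^{d-1}$ in (iii) cannot be improved. Let $\sqrt\zeta$ consist of identical smooth bumps of radius $1/8$ centred on $\mathbb Z^d$. For large $\hbar$, Lemma 5 below gives $e(\zeta)>0$. The centred cubes of sides $2n+\frac12$ and $2n+\frac32$ carry the same density $\zeta1_\Omega$, with $b=\kappa=0$, while their volumes differ by order $n^{d-1}$.

**Theorem 2.** *If $\zeta$ belongs to one of the three classes for $\hbar=1$, then $\lim_{\hbar\to0}e^\hbar(\zeta)=e^0(\zeta)$.*

For the constant density $t$, write $e_{\rm UEG}(t)=e(t)$.

**Theorem 3.** *Let $(d,s)=(3,1)$. There is an absolute constant $C$ such that, for all $\hbar\ge0$, $0<\varepsilon\le1$ and $0\le\rho\in L^1$ for which the right side is finite,*
$$\Big|E(\rho)-\int e_{\rm UEG}(\rho)\Big|\le\varepsilon\int\big(\rho^{4/3}+\hbar^2\rho^{5/3}\big)+\frac C{\varepsilon^4}\int\big(|\nabla\rho^{1/3}|^2+\hbar^2|\nabla\sqrt\rho|^2\big).$$
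*For $\zeta$ in class (P), the same bound holds for $|e(\zeta)-\langle e_{\rm UEG}(\zeta(\cdot))\rangle|$, with integrals replaced by mean values.*

This is the form proposed in [LLS2]. It is scale invariant and applies to unbounded and discontinuous densities. We do not claim that the power $\varepsilon^{-4}$ is optimal. For $\rho(N^{-1/3}\cdot)$ it gives an error $O(N^{13/15})$, whereas [C2] obtains $O(N^{5/6})$ under $L^q$ gradient assumptions with $q>3$.

The proofs use two new tools. The first is an exact subadditivity inequality for *overlapping* fermionic states (Lemma 6). The second is a Graf–Schenker inequality for all Riesz interactions (Proposition 9). Together they allow localization to be iterated across scales.

## 2. Decomposition into balls

Call $f\in C^n(0,\infty)$ *$n$-monotone* if $(-1)^jf^{(j)}\ge0$ for $0\le j\le n$. This property is preserved by dilations and positive mixtures. By the Leibniz and Faà di Bruno formulas it is also preserved by products and by $f(t)\mapsto f(t^a)$ for $0<a\le1$. Put
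$$\|V\|_{s}=\max_{0\le j\le d+2}\ \sup_{t>0}\,t^{s+j}|V^{(j)}(t)|.$$
The next lemma combines the decomposition of [FL, HS] with the maximal function argument of [LSY, LNP].

**Lemma 4.** *Let $\Gamma$ have density $\rho\in L^1\cap L^p$ and $I(\Gamma)<\infty$. Let $V\in C^{d+2}(0,\infty)$ with $\|V\|_s<\infty$.*

*(a) $|I_V(\Gamma)|\le C\|V\|_s\big(I(\Gamma)_++\int\rho^p\big)$.*

*(b) If $V$ is $(d+2)$-monotone, then $I_V(\Gamma)\ge-C_{s'}\|V\|_{s'}\int\rho^{1+s'/d}$ for $0<s'\le s$, and also $I_V(\Gamma)\ge-\frac12V(0+)\int\rho$.*

In particular, the Lieb–Oxford inequality $I(\Gamma)\ge-C\int\rho^p$ holds.

*Proof.* Let $v_r(t)$ be the volume of the intersection of two balls of radius $r$ whose centres are at distance $t$. Then $-v_r'(t)=c\,(r^2-t^2/4)^{(d-1)/2}1_{t<2r}$. Put $F(y)=-V'(2\sqrt y)$. Taylor's formula and the beta integral give
$$F(y)=\frac{(-1)^{d+1}}{d!}\int_y^\infty(Y-y)^dF^{(d+1)}(Y)\,dY,\qquad (Y-y)^d=c\int_y^Y\big[(Y-x)(x-y)\big]^{\frac{d-1}2}dx.$$
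Substituting $x=r^2$ and $y=t^2/4$, and integrating in $t$, we obtain $V(t)=\int_0^\infty g_V(r)v_r(t)\,dr$ with
$$g_V(r)=c\,r\int_{r^2}^\infty(Y-r^2)^{\frac{d-1}2}(-1)^{d+1}F^{(d+1)}(Y)\,dY.$$
Hence $|g_V(r)|\le C_{s'}\|V\|_{s'}r^{-s'-d-1}$ and $g_w(r)=c\,r^{-s-d-1}$. If $V$ is $(d+2)$-monotone, then $F$ is $(d+1)$-monotone, so $g_V\ge0$.

Let $n$ be the number of particles in $B(z,r)$, let $\mu=\mu(z,r)$ be its mean, and let $q(z,r)$ be the mean of $n(n-1)-\mu^2$. Then
$$I_V(\Gamma)=\frac12\iint g_V(r)\,q(z,r)\,dz\,dr,\qquad q\ge-\min(\mu,\mu^2).$$
Since $\mu\le Cr^d\mathcal M\rho(z)$,
$$\iint\min(\mu,\mu^2)\,r^{-s'-d-1}\,dr\,dz\le C_{s'}\int(\mathcal M\rho)^{1+s'/d}\le C_{s'}\int\rho^{1+s'/d}.$$
This proves the first bound in (b). The second follows from $q\ge-\mu$. Part (a) follows from $|g_V|\le C\|V\|_sg_w$ and $|q|\le q+2\min(\mu,\mu^2)$. ∎

## 3. Gluing overlapping states

We use localization in Fock space [HLS, Appendix A]. For a contraction $A:\mathfrak k\to\mathfrak h$, second-quantize the isometry $f\mapsto(Af,\sqrt{1-A^*A}\,f)$ and trace out the second factor. This maps states over $\mathfrak k$ to states over $\mathfrak h$, and sends the $k$-body density matrix $\gamma^{(k)}$ to $A^{\otimes k}\gamma^{(k)}(A^*)^{\otimes k}$.

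For a function $0\le u\le1$, the choice $A=\sqrt u$ gives a state $\Gamma|_u$ with one-body density matrix $\sqrt u\,\gamma_\Gamma\sqrt u$ and pair density $u(x)u(y)\rho_\Gamma^{(2)}$. Classically, $\Gamma|_u$ keeps each particle $x$ independently with probability $u(x)$. The states $(\Gamma|_u)|_v$ and $\Gamma|_{uv}$ have the same density and energy.

A *window* is a function $0\le u\le1$ with $\sqrt u$ Lipschitz. If windows $u_j$ form a locally finite partition of unity, the IMS formula reads
$$\sum_jT(\Gamma|_{u_j})=T(\Gamma)+\int\rho_\Gamma\sum_j|\nabla\sqrt{u_j}|^2.$$

Let $u$ be a window. Assume that $\int W(\rho)<\infty$, or that $W(\rho)\in L^1_{\rm loc}$ and $u$ has compact support. Define
$$G(u,\rho)=\inf\{\mathcal E(\Gamma|_u):\ \rho_\Gamma=\rho\text{ on }\{u>0\}\},$$
$$H(u,\rho)=\int\Big[u\big(\rho^{1+2/d}+|\nabla\sqrt\rho|^2\big)+\rho|\nabla\sqrt u|^2\Big].$$
Then $G(1,\rho)=E(\rho)$. As an infimum of a Borel function under Borel constraints in a Polish space, $G$ is universally measurable in its parameters. The expectations below are therefore well defined.

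**Lemma 5.** $\displaystyle\hbar^2\int|\nabla\sqrt{u\rho}|^2-C\int u\rho^p\le G(u,\rho)\le C\hbar^2H(u,\rho)$.

*Proof.* The lower bound follows from the Hoffmann-Ostenhof inequality $T(\Gamma)\ge\int|\nabla\sqrt{\rho_\Gamma}|^2$ and the Lieb–Oxford inequality. For the upper bound at $\hbar=0$, use a Poisson process.

For $\hbar>0$ we use the trial state of [LLS2]. Let $P_t$ be the free Fermi projection of density $t$, and let $f\in C_c^\infty(1,2)$ be real with $\int f^2=1$. The operator
$$\gamma=\int_0^\infty f(t/\rho)\,P_t\,f(t/\rho)\,\frac{dt}t$$
satisfies $0\le\gamma\le1$ and has density $\rho$. Moreover,
$$\operatorname{Tr}\big(-\nabla^2\sqrt u\,\gamma\sqrt u\big)=\int_0^\infty\!\!\int\Big(c\,t^{2/d}uf(t/\rho)^2+\big|\nabla\big(\sqrt u f(t/\rho)\big)\big|^2\Big)dx\,dt\le CH(u,\rho).$$
The quasi-free state [BLS] associated with $1_{\{u>0\}}\gamma1_{\{u>0\}}$ has $\rho^{(2)}\le\rho\otimes\rho$, so its localization has $I\le0$. ∎

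**Lemma 6 (gluing).** *Let $u,u_1,\dots,u_J$ be windows with $u=\sum_ju_j$, and suppose $u\rho=\sum_ju_j\rho_j$. Then*
$$G(u,\rho)\le\sum_jG(u_j,\rho_j).$$

*Proof.* Let $\Gamma_j$ be a competitor for $G(u_j,\rho_j)$ with $\mathcal E(\Gamma_j|_{u_j})<\infty$. We combine these states as a beam splitter would. Regard $\bigotimes_j\Gamma_j$ as a state over $\bigoplus_jL^2(\mathbb R^d)$, and let $\Gamma$ be its image under
$$A(f_1,\dots,f_J)=1_{\{u>0\}}\sum_j\sqrt{u_j/u}\;f_j .$$
This map is a contraction by the Cauchy–Schwarz inequality. Write $\tilde\gamma_j$, $\tilde\rho_j$ and $\tilde\rho^{(2)}_j$ for the data of $\Gamma_j|_{u_j}$.

Each $\Gamma_j$ commutes with its particle number. When we expand the correlation functions, only terms that create and annihilate each species equally often survive. Thus $\rho_\Gamma=\rho$ on $\{u>0\}$, $\gamma_{\Gamma|_u}=\sum_j\tilde\gamma_j$, and
$$\rho^{(2)}_{\Gamma|_u}(x,y)=\sum_j\tilde\rho_j^{(2)}(x,y)+\sum_{j\ne k}\big[\tilde\rho_j(x)\tilde\rho_k(y)-\tilde\gamma_j(x,y)\tilde\gamma_k(y,x)\big].$$
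These identities are computed at fixed particle numbers and then summed over sectors. It follows that
$$\mathcal E(\Gamma|_u)=\sum_j\mathcal E(\Gamma_j|_{u_j})-\frac12\sum_{j\ne k}\iint w(|x-y|)\,\tilde\gamma_j(x,y)\tilde\gamma_k(y,x).$$
Write $\tilde\gamma_j=\sum_m|f_m\rangle\langle f_m|$ and $\tilde\gamma_k=\sum_n|g_n\rangle\langle g_n|$, and put $F_{mn}=f_m\bar g_n$. The last integral equals
$$\sum_{m,n}\iint w(|x-y|)F_{mn}(x)\overline{F_{mn}(y)}.$$
The sum converges absolutely by Cauchy–Schwarz, because $D(u\rho)<\infty$. It is nonnegative because $|x|^{-s}$ is positive definite. This proves the lemma for $\hbar>0$.

Classically, superpose independent copies of $\Gamma_j|_{u_j/u}$. The exchange term is then absent. ∎

**Lemma 7 (changing the density).** *Given $\rho_0$, $\rho_1$ and $0<\beta\le\frac12$, put*
$$\rho'=\min\big(\rho_0,(1+\beta/2)\rho_1\big),\qquad\sigma=\rho'+(\rho_1-\rho')/\beta .$$
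*Then $\rho_1,\rho'\le3\sigma$, and*
$$\begin{aligned}G(u,\rho_1)-G(u,\rho_0)\le{}&D(u\rho_0)-D(u\rho')+C\beta\int u\rho'^{\,p}\\&+\hbar^2\int\big(|\nabla\sqrt{u\rho'}|^2-|\nabla\sqrt{u\rho_0}|^2\big)+C\beta\hbar^2H(u,\sigma).\end{aligned}\tag{2}$$

*Proof.* We have $\sigma\ge\rho_1/2$, which gives the first claim. If $\hbar>0$, then $\sqrt\sigma\in H^1_{\rm loc}$, and on $\{\sigma>0\}$
$$\beta\,\nabla\sqrt\sigma=\sqrt{\rho_1/\sigma}\;\nabla\sqrt{\rho_1}-(1-\beta)\sqrt{\rho'/\sigma}\;\nabla\sqrt{\rho'}.\tag{3}$$

We first remove particles. If $\Gamma$ is a competitor for $G(u,\rho_0)$, then $\Gamma|_{\rho'/\rho_0}$ is a competitor for $G(u,\rho')$, with the convention $0/0=0$. The pair density decreases, so the localized interaction $I$ increases by at most $D(u\rho_0)-D(u\rho')$.

For the kinetic energy, write $\gamma_{\Gamma|_u}=\sum_i|f_i\rangle\langle f_i|$ with $f=(f_i)\in H^1(\mathbb R^d;\ell^2)$, so that $|f|^2=u\rho_0$. Removal replaces $f$ by $\chi f/|f|$, where $\chi=\sqrt{u\rho'}\le|f|$. Append a constant component, $f_\delta=(f,\delta)$, and set $n_\delta=f_\delta/|f_\delta|$. Then
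$$|\nabla(\chi n_\delta)|^2=|\nabla\chi|^2+\chi^2|\nabla n_\delta|^2\le|\nabla\chi|^2+|\nabla f|^2-\big|\nabla|f_\delta|\big|^2 .$$
Letting $\delta\to0$ and using lower semicontinuity gives the gradient difference in (2).

Next we add particles. Since $\rho_1=(1-\beta)\rho'+\beta\sigma$, Lemma 6 gives
$$G(u,\rho_1)\le G((1-\beta)u,\rho')+G(\beta u,\sigma).$$
Replacing $u$ by $(1-\beta)u$ multiplies $T$ by $1-\beta$ and $I$ by $(1-\beta)^2$. By the Lieb–Oxford inequality, the first term is thus at most $G(u,\rho')+C\beta\int u\rho'^{\,p}$. By Lemma 5, the second is at most $C\beta\hbar^2H(u,\sigma)$. ∎

**Corollary 8.** *(a) If $u$ is supported in a ball $B$, then $G(u,\rho)$ is a continuous function of $\sqrt\rho\in X(B)$.*

*(b) If $\sqrt\rho\in H^1\cap L^{2p}(\mathbb R^d)$, then $E^\hbar(\rho)\to E^0(\rho)$ as $\hbar\to0$.*

*Proof.* (a) Fix $\beta$, and let both $\sqrt{\rho_0}$ and $\sqrt{\rho_1}$ tend to $\sqrt\rho$ in $X(B)$. Then so does $\sqrt{\rho'}$, because taking minima is continuous in $X(B)$. So does $\sqrt\sigma$: the square-root ratios in (3) are bounded and tend to $1$ in measure on $\{\rho>0\}$, while $\nabla\sqrt\rho=0$ almost everywhere on $\{\rho=0\}$. The right side of (2) therefore tends to $C\beta(\int u\rho^p+\hbar^2H(u,\rho))$. Let $\beta\to0$, and then exchange the roles of $\rho_0$ and $\rho_1$.

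(b) The position distribution of a quantum state is a classical state, so $E^\hbar\ge E^0$.

Conversely, take a nearly optimal classical state. Replace a configuration by the empty one if it has more than $n$ points, or two points closer than $1/n$. The resulting density increases to $\rho$ as $n\to\infty$. Then replace each configuration by the Slater determinant of identical narrow smooth orbitals centred at its points. Taking $n$ large and then the orbitals narrow, we obtain for any $\delta>0$ a quantum state $\Gamma$ whose density $\rho_0$ satisfies
$$T(\Gamma)<\infty,\qquad I(\Gamma)\le E^0(\rho)+\delta,\qquad\|\rho_0-\rho\|_{L^1\cap L^p}\le\delta .$$
Apply (2) with $u=1$ and $\rho_1=\rho$. This gives
$$\limsup_{\hbar\to0}E^\hbar(\rho)\le E^0(\rho)+\delta+D(\rho_0)-D(\rho')+C\beta\int\rho^p.$$
Here $0\le\rho_0-\rho'\le|\rho_0-\rho|$, and $D$ is continuous on $L^1\cap L^p$. Let $\delta,\beta\to0$. ∎

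## 4. Random tilings

Following Graf and Schenker [GS], we cut space into simplices. A suitable random dilation makes their positivity argument work for all $d$ and $s$.

Let $h_0(t)=(1-t^\alpha)_+^{d+4}$, which is $(d+3)$-monotone. By Taylor's formula,
$$h_0(t)=\int_0^1(1-t/a)_+^d\,\pi(a)\,da,\qquad\pi(a)=\frac{(-1)^{d+1}}{d!}\,a^dh_0^{(d+1)}(a)\ge0 .$$
Letting $t\to0$ shows that $\pi$ is a probability density.

Divide a cube of diameter $1$ into $d!$ congruent simplices by ordering the coordinates, and extend periodically. Apply a uniform random translation modulo the periods, a uniform element of $O(d)$, and a dilation by $a\ell$, where $a$ has law $\pi$. These three choices are independent. We call the result the *random tiling at scale $\ell$*, and write $\mathbb E$ for expectation over tilings. Its law is isometry invariant, and its tiles $\triangle$ have diameter at most $\ell$.

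For an undilated simplex $S$, barycentric coordinates show that $S\cap(S+t\omega)$ is empty or homothetic to $S$. Its volume is $|S|(1-c(\omega)t)_+^d$, where $1\le c(\omega)\le C$ for $|\omega|=1$. Two points at distance $t$ therefore lie in the same tile with probability
$$h(t)=\operatorname{av}_{|\omega|=1}h_0\big(c(\omega)t/\ell\big).$$
In particular,
$$|t^j\partial_t^j(1-h)(t)|\le C\min\big(1,(t/\ell)^\alpha\big),\qquad0\le j\le d+3.\tag{4}$$
Since $\min(1,y)\le1-(1-y)_+^d$, a given point lies within distance $r$ of a tile boundary with probability at most
$$C\,\mathbb E\min\big(1,r/(a\ell)\big)\le C\big(1-h_0(r/\ell)\big)\le C(r/\ell)^\alpha.\tag{5}$$

Fix a radial probability density $\eta$ with $\sqrt\eta\in C_c^\infty(B(0,1))$. The windows $u_\triangle=1_\triangle*\eta$ form a partition of unity. By Cauchy–Schwarz, $|\nabla\sqrt{u_\triangle}|^2\le1_\triangle*|\nabla\sqrt\eta|^2$, and the left side vanishes outside $\partial_1\triangle$. Together with (5) and stationarity, this gives
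$$u_\triangle+|\nabla\sqrt{u_\triangle}|^2\le C\min(1,|\triangle|),\qquad \mathbb E\sum_\triangle|\nabla\sqrt{u_\triangle}(x)|^2=\mathbb E\,\frac1{|\triangle|}\int|\nabla\sqrt{u_\triangle}|^2\le C\ell^{-\alpha}.\tag{6}$$

**Proposition 9.** *Let $\Gamma$ have density $\rho\in L^1\cap L^p$ and $I(\Gamma)<\infty$. Then*
$$\mathbb E\sum_\triangle I(\Gamma|_{1_\triangle})\le I(\Gamma)+C\ell^{-\alpha}\int\rho^{1+(s-\alpha)/d}\qquad(\ell>0),\tag{7}$$
$$\mathbb E\sum_\triangle I(\Gamma|_{u_\triangle})\le I(\Gamma)+C\ell^{-\alpha}\Big(I(\Gamma)_++\int(\rho+\rho^p)\Big)\qquad(\ell\ge2).\tag{8}$$

*Proof.* The left side of (7) equals $I(\Gamma)-I_V(\Gamma)$, where $V=w(1-h)$. For $\lambda>0$,
$$t^{-s}\big(1-h_0(\lambda t)\big)=(d+4)\lambda^\alpha\,t^{\alpha-s}\int_0^1\big(1-\theta(\lambda t)^\alpha\big)_+^{d+3}\,d\theta .$$
Since $\alpha\le s$, this shows that $V$ is $(d+2)$-monotone. By (4), $V(0+)\le C\ell^{-s}$ if $s\le1$, and $\|V\|_{s-1}\le C/\ell$ if $s>1$. In both cases Lemma 4(b) gives (7).

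The left side of (8) equals $I_{w\tilde h}(\Gamma)$, where $\tilde h=h*\eta*\eta$ as a radial function on $\mathbb R^d$. We claim that
$$|t^j\partial_t^j(\tilde h-h)|\le C\ell^{-\alpha},\qquad 0\le j\le d+2.$$
For $t\le4$, estimate $1-h$ and $(1-h)*\eta*\eta$ separately by (4), placing the derivatives on $\eta$ in the second term. For $t\ge4$, the mean value theorem and (4) give the bound $C\ell^{-\alpha}t^{\alpha-1}\le C\ell^{-\alpha}$. Thus $\|w(\tilde h-h)\|_s\le C\ell^{-\alpha}$, and (8) follows from (7) and Lemma 4(a). ∎

**Proposition 10.** *For $\ell\ge2$, let $\Theta_\ell(u,\rho)=\mathbb E\sum_\triangle G(uu_\triangle,\rho)-G(u,\rho)$. Then*
$$0\le\Theta_\ell(u,\rho)\le C\ell^{-\alpha}\int\big(uW(\rho)+\hbar^2\rho|\nabla\sqrt u|^2\big).$$

*Proof.* The sum converges absolutely by Lemma 5. Let $U$ be a finite union of tiles. Apply Lemma 6 to the windows $uu_\triangle$ with $\triangle\subset U$ and to the remainder $u\,(1_{U^c}*\eta)$. By Lemma 5, the contribution of the remainder tends to zero as $U\uparrow\mathbb R^d$. This proves the lower bound.

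For the upper bound, let $\Gamma$ be nearly optimal for $G(u,\rho)$. It is also a competitor for every $G(uu_\triangle,\rho)$. Apply (8), the IMS formula and (6) to $\Gamma|_u$. Finally, $I(\Gamma|_u)\le\mathcal E(\Gamma|_u)$, which by Lemma 5 is at most $C\hbar^2H(u,\rho)$ up to an arbitrarily small error. ∎

## 5. Proofs of Theorems 1 and 2

### 5.1 A multiscale expansion

Fix integers $1\le k_0\le K$, and take independent tilings at the scales $2^k$, $k_0\le k\le K$. Let $\mathcal U_k$ be the family of nonzero products $u_{\triangle_k}\cdots u_{\triangle_K}$, with one tile from each of the scales $2^k,\dots,2^K$. It is a partition of unity by windows whose supports have diameter at most $2^{k+1}$.

The sum $\sum|\nabla\sqrt u|^2$ is additive under products of partitions of unity, because $\sum\sqrt u\,\nabla\sqrt u=0$. Hence (6) gives
$$\mathbb E\sum_{u\in\mathcal U_k}|\nabla\sqrt u(x)|^2\le C\sum_{j\ge1}2^{-j\alpha}\le C.\tag{9}$$
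Define
$$\phi(\rho;x)=\mathbb E\sum_{u\in\mathcal U_{k_0}}G(u,\rho)\frac{u(x)}{\int u},\qquad \psi_k(\rho;x)=\mathbb E\sum_{u\in\mathcal U_{k+1}}\Theta_{2^k}(u,\rho)\frac{u(x)}{\int u}\quad(k_0\le k<K),$$
and put $\Psi=\phi-\sum_k\psi_k$. Telescoping over the scales gives the exact identity
$$E(\rho)=\int\Psi(\rho;x)\,dx-\Theta_{2^K}(1,\rho).\tag{10}$$

These functions are translation covariant. Put $r_k=2^{k+2}$. Then $\psi_k(\rho;x)$ depends only on $\rho$ in $B(x,r_k)$, and vanishes if $\rho$ vanishes there. The same holds for $\phi$ with radius $r_{k_0}$. By Lemma 5, Proposition 10 and (9), every Borel set $S$ satisfies
$$\int_S|\phi(\rho;\cdot)|\le C\int_{S+B(0,r_{k_0})}W(\rho),\qquad\int_S|\psi_k(\rho;\cdot)|\le C2^{-k\alpha}\int_{S+B(0,r_k)}W(\rho).\tag{11}$$

Now let $(\Omega,b,\rho)$ be a sample of $\zeta$. Set
$$S_k=\partial_{b+r_k}\Omega,\qquad\omega_k=\int_{\partial_{b+2r_k}\Omega}W(\zeta).$$
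Outside $S_k$ we have $\psi_k(\rho;\cdot)=1_\Omega\,\psi_k(\zeta;\cdot)$, and likewise for $\phi$ outside $S_{k_0}$. Therefore (11) and Proposition 10 give
$$\begin{aligned}\Big|\int\psi_k(\rho;\cdot)-\int_\Omega\psi_k(\zeta;\cdot)\Big|&\le C2^{-k\alpha}(\omega_k+\kappa),\\ \int\phi(\rho;\cdot)-\int_\Omega\phi(\zeta;\cdot)&\le C(\omega_{k_0}+\kappa),\\ 0\le\Theta_{2^K}(1,\rho)&\le C2^{-K\alpha}\Big(\int_\Omega W(\zeta)+\omega_{k_0}+\kappa\Big).\end{aligned}$$

The difference in the middle line is also at least $\kappa-C\omega_{k_0}$. To see this, write
$$\int_{S_{k_0}}\phi(\rho;\cdot)=\mathbb E\sum_u\theta_uG(u,\rho),$$
where $0\le\theta_u\le1$, and $\theta_u=1$ whenever $\operatorname{supp}u$ meets $\partial_b\Omega$. Then use the lower bound of Lemma 5 and the pointwise inequality $\sum_u|\nabla\sqrt{u\rho}|^2\ge|\nabla\sqrt\rho|^2$.

Choose $k_*=k_*(d,s)$ so that the coefficients $C2^{-k\alpha}$ above, summed over $k\ge k_*$, total at most $\frac12$. For $k_0\ge k_*$, identity (10) yields
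$$\tfrac12\kappa-C\mathcal R\le E(\rho)-\int_\Omega\Psi(\zeta;x)\,dx\le C\kappa+C\mathcal R,\tag{12}$$
where
$$\mathcal R=2^{-K\alpha}\int_\Omega W(\zeta)+\omega_{k_0}+\sum_{k_0\le k<K}2^{-k\alpha}\omega_k .$$

### 5.2 Proof of Theorem 1(i) and (ii)

Take $k_0=K\ge k_*$ and $\ell=2^K$. Then $\Psi$ reduces to
$$\phi_\ell(\zeta;x)=\mathbb E\sum_\triangle G(u_\triangle,\zeta)\frac{u_\triangle(x)}{|\triangle|}.$$
We claim that, for fixed $\ell$ and along the stated sequences,
$$\operatorname{av}_{\Omega_N}\phi_\ell(\zeta;\cdot)\to e_\ell:=\langle\phi_\ell(\zeta;\cdot)\rangle,\qquad\operatorname{av}_{\Omega_N}W(\zeta)\to\langle W(\zeta)\rangle,\qquad\omega_K=o(|\Omega_N|).\tag{13}$$
We use the doubling bound $|\partial_{Mr}\Omega|\le C_M|\partial_r\Omega|$, which follows by considering a maximal $2r$-separated subset of $\partial\Omega$.

*Case (AP).* By Lemma 5 and (6), $|G(u_\triangle,\zeta)|/|\triangle|\le C\int_{B(0,2\ell)}W(\zeta)$ whenever $u_\triangle(0)>0$. Corollary 8(a) and dominated convergence show that $\phi_\ell(\cdot\,;0)$ is continuous on the compact hull of $\sqrt\zeta$. Hence $x\mapsto\phi_\ell(\zeta;x)$ is Bohr almost periodic. The same is true of $W(\zeta)*\eta$.

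For each of the functions $\phi_\ell(\zeta;\cdot)$ and $W(\zeta)$, the averages over $B(x,r)$ therefore converge to the mean as $r\to\infty$, uniformly in $x$. Both functions are uniformly locally integrable. Replacing either by its ball average thus changes its integral over $\Omega_N$ by $O(|\partial_{r+1}\Omega_N|)=o(|\Omega_N|)$. Likewise $\omega_K=O(|\partial_{b_N+1}\Omega_N|)$. This proves (13).

*Case (E).* The stationary fields $\phi_\ell$, $|\phi_\ell|$ and $W(\zeta)$ are integrable by (11). By the ergodic theorem [JKO, §7.1], almost surely their averages over $LQ$ converge to their expectations as $L\to\infty$, for every rational box $Q$ and every dyadic $\ell$.

Cover a ball containing all the sets $\Omega_N/L_N$, and their unit neighbourhoods, by a finite grid of rational mesh $t$. The cubes that meet $\partial_t(\Omega_N/L_N)$ have total volume tending to zero when first $N\to\infty$ and then $t\to0$. Applying the ergodic theorem on each cube proves (13).

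*Conclusion.* Consider large centred cubes with $\rho=(1_\Omega*\eta)\zeta$ and $b=1$. For these samples $\kappa\le C\omega_K$. By (12) and (13), both the upper and the lower limit of $E(\rho)/|\Omega|$ lie within $C\ell^{-\alpha}\langle W(\zeta)\rangle$ of $e_\ell$. As $\ell$ is arbitrary, they have a common value $e(\zeta)$, and
$$|e_\ell-e(\zeta)|\le C\ell^{-\alpha}\langle W(\zeta)\rangle.\tag{14}$$
For a general sequence, (12)–(14) give (1) on letting first $N\to\infty$ and then $\ell\to\infty$. ∎

### 5.3 Proof of Theorem 1(iii)

Take $k_0=k_*$. Constants may now depend on $\zeta$, $A$ and $\hbar$. The function $\Psi(\zeta;\cdot)$ is periodic, and (11) gives $\langle|\Psi|\rangle\le C$ uniformly in $K$. Summing over period cells, we find
$$\Big|\int_\Omega\Psi-|\Omega|\langle\Psi\rangle\Big|\le C|\partial_1\Omega|.$$
Applying (12) to large cubes at fixed $K$ shows that $|\langle\Psi\rangle-e(\zeta)|\le C2^{-K\alpha}$.

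Choose $K\ge k_*$ with $2^K$ comparable to $L$. By doubling, $\omega_k\le C(b+2^k)L^{d-1}$ for $k\le K$. The total remainder is therefore at most
$$CL^{d-\alpha}+CL^{d-1}\sum_{k=0}^K2^{-k\alpha}(b+2^k).$$
This is the stated bound, both for $\alpha=1$ and for $\alpha=s<1$. ∎

### 5.4 Proof of Theorem 2

In cases (P) and (AP), realize the mean as integration over the hull with its Haar measure. Let $\Omega$ be a cube of side $L\ge\ell$ and let $\rho_L=(1_\Omega*\eta)\zeta$. Taking the mean of (12) with $k_0=K$, and using (14), gives
$$\big|L^{-d}\langle E^\hbar(\rho_L)\rangle-e^\hbar(\zeta)\big|\le C\big(\ell^{-\alpha}+\ell/L\big)\,\big\langle W(\zeta)|_{\hbar=1}\big\rangle,$$
uniformly in $0\le\hbar\le1$. For fixed $L$, Corollary 8(b), Lemma 5 and dominated convergence give $\langle E^\hbar(\rho_L)\rangle\to\langle E^0(\rho_L)\rangle$. Let $\hbar\to0$, then $L\to\infty$, then $\ell\to\infty$. ∎

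## 6. Proof of Theorem 3

Now $d=3$ and $s=\alpha=1$. Put
$$m(t)=t^{4/3}+\hbar^2t^{5/3},\qquad\mathcal G=|\nabla\rho^{1/3}|^2+\hbar^2|\nabla\sqrt\rho|^2.$$
Lemma 5 implies $|e_{\rm UEG}(t)|\le Cm(t)$. It suffices to prove the bound $C\varepsilon\int m(\rho)+C\varepsilon^{-4}\int\mathcal G$ when $\ell=1/\varepsilon$ is a sufficiently large power of $2$. In this section $L=\varepsilon^{-2}$.

We cut space into pieces whose size is set by the local mass, in the spirit of the stopping rules in [LNP, N]. We then compare with the uniform gas in the natural units of each piece.

### Step 1. Pointwise estimates

For $j=2,3$ let $f_j=\rho^{1/j}$ and $g_j=(\mathcal M|\nabla f_j|^{15/8})^{8/15}$. If $\hbar=0$, only $j=3$ is used. Put
$$\mathcal K=g_3^2+\hbar^2g_2^2,\qquad W_*=m(\mathcal M\rho)+\mathcal K.$$
Then $\mathcal G\le\mathcal K$ almost everywhere. The maximal inequality gives
$$\int\mathcal K\le C\int\mathcal G,\qquad\int W_*\le C\int\big(m(\rho)+\mathcal G\big).$$

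The Sobolev exponent of $15/8$ is $5$. The Sobolev–Poincaré inequality, with telescoping over the balls $B(x,2^{-n}r)$, gives for almost every $x$ and all $r>0$
$$\big(\operatorname{av}_{B(x,r)}|f_j-f_j(x)|^5\big)^{1/5}\le Cr\,g_j(x).\tag{15}$$

Define
$$R(x)=\sup\Big\{r:\int_{B(x,r)}\rho\le L^3\Big\},\qquad\tau=(L/R)^3\le C\mathcal M\rho .$$
We use Hedberg's device of optimizing the radius [He]. If $\rho(x)>8\tau(x)$, take $r=2L\rho(x)^{-1/3}<R(x)$. Then $\operatorname{av}_{B(x,r)}\rho\le\rho(x)/8$, so (15) gives $f_j(x)\le\frac12f_j(x)+Crg_j(x)$. Hence $\rho(x)^{1/j+1/3}\le CLg_j(x)$. Consequently
$$m(\rho)\le Cm(\tau)+CL^2\mathcal K\quad\text{almost everywhere}.\tag{16}$$

If $\int\rho\le L^3$, then $\tau=0$, and the theorem follows from (16) and Lemma 5. We may therefore assume $\int\rho>L^3$. Then $R$ is finite, $1$-Lipschitz, bounded away from zero, and tends to infinity at infinity. Also $\int_{B(x,R(x))}\rho=L^3$.

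### Step 2. Adaptive cutting

Fix a large integer $K$. Below, $o(1)$ refers to $K\to\infty$. Start with the single active piece $\mathbb R^3$. For $k=K,K-1,\dots$, cut all active pieces by an independent tiling at scale $2^k$. Freeze a resulting piece $P$, *at level $k$*, if $\inf_PR\ge10\cdot2^k$. The other pieces remain active. The process stops after finitely many levels.

Pieces frozen at level $K$ lie in $Z=\{R\ge10\cdot2^K\}$, and $\int_ZW_*=o(1)$. Let $\mathcal P$ be the family of the other frozen pieces. If the piece containing $x$ is cut at a level $k<K$, then it was not frozen at level $k+1$. Since $R$ is $1$-Lipschitz, this forces $R(x)\le22\cdot2^k$. Hence $\mathcal P$ is finite, and
$$10\cdot2^k\le R\le22\cdot2^k\quad\text{on each }P\in\mathcal P\text{ of level }k.\tag{17}$$

Let $Y=\bigcup_{P\in\mathcal P}\{x\in P:\operatorname{dist}(x,\partial P)>\varepsilon R(x)\}$. For $x\notin Z$, estimate (5) bounds the probability that $x\notin Y$ by
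$$C\sum_{2^k\ge R(x)/22}\varepsilon R(x)2^{-k}\le C\varepsilon.$$
Thus
$$\mathbb E\int_{Y^c}W_*\le C\varepsilon\int W_*+o(1).\tag{18}$$

Choose a state $\Gamma$ with density $\rho$ and $\mathcal E(\Gamma)\le E(\rho)+\varepsilon\int W_*$. Apply (7) at each level to the restrictions of $\Gamma$ to the active pieces. The total error is at most $C\int\rho\,(R^{-1}+2^{-K})$, and $\rho/R=\varepsilon^2\rho\,\tau^{1/3}\le C\varepsilon^2W_*$. Bounding the pieces of level $K$ by the Lieb–Oxford inequality, we get
$$\mathbb E\sum_{P\in\mathcal P}I(\Gamma|_{1_P})\le I(\Gamma)+C\varepsilon^2\int W_*+o(1).\tag{19}$$
Since $I(\Gamma)\le C\int W_*$ by Lemma 5, the Lieb–Oxford inequality also gives
$$\mathbb E\sum_{P\in\mathcal P}I(\Gamma|_{1_P})_+\le C\int W_*+o(1).\tag{20}$$

### Step 3. Reduction to a local functional

Taking $\lambda$ as the unit of length replaces $\rho$ by $\lambda^3\rho(\lambda\,\cdot)$ and $\hbar^2$ by $\hbar^2/\lambda$. It multiplies energies by $\lambda$, and the energy densities $m(\rho)$, $\mathcal K$, $W_*$, $e_{\rm UEG}(\rho)$ by $\lambda^4$.

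For $P\in\mathcal P$ of level $k$, the *units of $P$* are given by $\lambda=2^k/L$. In these units, (17) yields
$$10L\le R\le22L,\qquad\mathcal M\rho\ge c,\qquad 1+\hbar^2+W(\rho)\le CW_*\qquad\text{on }P.\tag{21}$$

For each $P$, take a new independent tiling at scale $\ell$, with its windows $u_\triangle$, all in the units of $P$. *Keep* the windows supported in the interior of $P$. Let $u_0=1-\sum_{\rm kept}u$, where the sum runs over all pieces.

The function $u_0$ is a window and vanishes on $Y$. On $P$ it is the sum of the discarded windows, so there $|\nabla\sqrt{u_0}|^2\le\sum_{\rm discarded}|\nabla\sqrt{u_\triangle}|^2$. By (6) and (21),
$$\mathbb E\,\hbar^2\int\rho\Big(|\nabla\sqrt{u_0}|^2+\sum_{\rm kept}|\nabla\sqrt u|^2\Big)\le C\varepsilon\int W_*.\tag{22}$$
We claim that
$$\Big|E(\rho)-\mathbb E\sum_{\rm kept}G(u,\rho)\Big|\le C\varepsilon\int W_*+o(1).\tag{23}$$

For the upper bound on $E(\rho)$, Lemma 6 gives $E(\rho)\le\sum_{\rm kept}G(u,\rho)+G(u_0,\rho)$. The last term is controlled by Lemma 5, (18) and (22).

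For the lower bound, apply (8) to each $\Gamma|_{1_P}$ in the units of $P$. The discarded windows contribute at least $-C\int_{P\setminus Y}\rho^{4/3}$. With (18)–(20), this gives
$$\mathbb E\sum_{\rm kept}I(\Gamma|_u)\le I(\Gamma)+C\varepsilon\int W_*+o(1).$$
The IMS formula and (22) give the same inequality with $\hbar^2T$ in place of $I$. Since $G(u,\rho)\le\mathcal E(\Gamma|_u)$, claim (23) follows.

Let $\phi_P(x)$ be the energy density $\phi_\ell(\rho;x)$, computed in the units of $P$ and converted back. Let $P^\circ\supset P\cap Y$ be the set of points of $P$ at distance more than $2\ell$ from $\partial P$ in those units. Given the pieces, $\int_{P^\circ}\phi_P$ is the expectation of
$$\sum_u\theta_uG(u,\rho),\qquad\theta_u=\int_{P^\circ}u\Big/\int u.$$
Discarded windows have $\theta_u=0$. Kept windows with $\theta_u<1$ are supported in $P\setminus Y$. By Lemma 5, (6) and (21), the expected sum of their $|G(u,\rho)|$ is at most $C\int_{P\setminus Y}W_*$. Combining this with (18) and (23), we obtain
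$$\Big|E(\rho)-\int e_{\rm UEG}(\rho)\Big|\le\mathbb E\sum_{P\in\mathcal P}\int_{P^\circ}|\phi_P-e_{\rm UEG}(\rho)|+C\varepsilon\int W_*+o(1).\tag{24}$$

### Step 4. Local comparison

Let $B=B(x,\varepsilon R(x))$. We show that, for almost every $x\in P$,
$$|\phi_P(x)-e_{\rm UEG}(\rho(x))|\le C\varepsilon W_*(x)+C\varepsilon^{-4}\big(\mathcal K(x)+\operatorname{av}_B\mathcal K\big).\tag{25}$$

Work in the units of $P$. The radius of $B$ lies between $10\ell$ and $22\ell$, and $\tau\le C$ on $B$. For a quantity $\Phi(u)$ write
$$[\Phi]=\mathbb E\sum_\triangle\Phi(u_\triangle)\frac{u_\triangle(x)}{|\triangle|},$$
so that $\phi_P(x)=[G(u,\rho)]$. Since $\alpha=1$, we have $\pi(a)\le Ca^3$ and hence $\mathbb E|\triangle|^{-1}\le C\ell^{-3}$. With (6), this gives for every $F\ge0$
$$\Big[\int\big(u+|\nabla\sqrt u|^2\big)F\Big]\le C\operatorname{av}_BF,\qquad\Big[\int|\nabla\sqrt u|^2\Big]\le C\varepsilon.\tag{26}$$
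Let $g=\min_jg_j(x)$, and let $j$ attain the minimum. Then $(1+\hbar^2)g^2\le\mathcal K(x)$. Let $c_1>0$ be a small absolute constant.

*Case 1: $Lg>c_1$.* Here $1+\hbar^2\le CL^2\mathcal K(x)$. By (16), $W(\rho)\le C(1+\hbar^2+L^2\mathcal K)$ on $B$. Lemma 5 and (26) then give
$$|\phi_P(x)|+|e_{\rm UEG}(\rho(x))|\le CL^2\big(\mathcal K(x)+\operatorname{av}_B\mathcal K\big).$$
This implies (25), since $L^2=\varepsilon^{-4}$.

*Case 2: $Lg\le c_1$.* The average of $\rho$ over $B(x,R(x))$ lies between two positive absolute constants. For small $c_1$, estimate (15) with $r=R(x)$ shows that $t=\rho(x)$ also satisfies $c\le t\le C$. Set
$$\beta=\varepsilon+\varepsilon^{-3/2}g\le\tfrac12,\qquad\xi=|f_j-f_j(x)|,\qquad\delta=|\rho-t|\,1_{\{|\rho-t|>\beta t/4\}}.$$
We have $|\rho-t|\le C(\xi+\xi^3)$, so $\xi\ge c\beta$ wherever $\delta\ne0$. Hence $\delta+\delta^{5/3}\le C\beta^{-4}\xi^5$. Since $\ell g\le\varepsilon^{1/2}\beta$, estimate (15) gives
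$$\operatorname{av}_B\big(\delta+\delta^{5/3}\big)\le C\varepsilon^{5/2}\beta .\tag{27}$$

Apply Lemma 7 with $(\rho_0,\rho_1)=(\rho,t)$ and with $(\rho_0,\rho_1)=(t,\rho)$. In both cases the definitions and (3) give
$$\rho'\le C,\qquad\rho_0-\rho'\le\delta,\qquad\sigma\le C+\delta/\beta,\qquad|\nabla\sqrt{\rho'}|+\beta|\nabla\sqrt\sigma|\le C|\nabla\sqrt\rho|.$$
By (27) and $\beta\ge\varepsilon$, we have $\operatorname{av}_B(\rho_0^{5/3}+\sigma^{5/3})\le C$. Hölder's inequality then bounds the Coulomb potential of $1_B\rho_0$ by $C\ell^2$ on $B$. Using (26) and (27), the terms of (2) satisfy
$$\begin{aligned}\big[D(u\rho_0)-D(u\rho')\big]&\le C\ell^2\operatorname{av}_B\delta\le C\beta,\\ \beta\Big[\int u\rho'^{\,4/3}\Big]&\le C\beta,\\ \hbar^2\Big[\int|\nabla\sqrt{u\rho'}|^2\Big]&\le C\hbar^2\varepsilon+C\operatorname{av}_B\mathcal K,\\ \beta\hbar^2\big[H(u,\sigma)\big]&\le C\hbar^2\beta+C\beta^{-1}\operatorname{av}_B\mathcal K.\end{aligned}$$
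Therefore
$$\big|[G(u,\rho)]-[G(u,t)]\big|\le C(1+\hbar^2)\beta+C\varepsilon^{-1}\operatorname{av}_B\mathcal K.$$
Estimate (14), applied to the constant density $t$, gives $|[G(u,t)]-e_{\rm UEG}(t)|\le C\varepsilon(1+\hbar^2)$. Finally, $\beta\le2\varepsilon+\varepsilon^{-4}g^2$. Together with (21), this proves (25).

### Step 5. Conclusion

Since $R$ is $1$-Lipschitz, $R(y)$ is comparable to $R(x)$ for $y\in B(x,\varepsilon R(x))$. Fubini's theorem gives
$$\int\operatorname{av}_{B(x,\varepsilon R(x))}\mathcal K\,dx\le C\int\mathcal K.$$
Insert (25) into (24) and let $K\to\infty$. We obtain
$$\Big|E(\rho)-\int e_{\rm UEG}(\rho)\Big|\le C\varepsilon\int m(\rho)+C\varepsilon^{-4}\int\mathcal G,$$
as required.

For periodic $\zeta$, apply the inequality to $\rho=(1_\Omega*\eta)^6\zeta$ on large cubes $\Omega$, divide by $|\Omega|$, and use Theorem 1. The boundary layer contributes $o(|\Omega|)$ to every integral. ∎
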